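# Creation As You Like It

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the Lévy–Solovay theorem and its generalization, the Gap Forcing Theorem, small forcing creates no measurable cardinals. I prove that this fails in ZF. Every countable transitive model of ZFC extends to a model of ZF with no measurable cardinals at all, over which one Cohen real makes all the original measurable cardinals measurable again. A Cohen real can even turn a non-measurable cardinal into a strong one. I show how much choice is needed to prevent this, and prove that the small forcing notions which create measurable cardinals can be made to be exactly those which force a given $\Sigma^1_1$ assertion. In an epilogue I answer a question of Hamkins, proving in ZFC that every set can be made definable by c.c.c. forcing.

Forcing can destroy a large cardinal, and it can preserve one. Can it create one? Kunen [Kun78] showed that it can, when the forcing is as large as the cardinal. But Lévy and Solovay [LS67] proved that forcing of size less than $\kappa$ never makes $\kappa$ measurable, and Hamkins and Woodin [HW00] proved the same for strong and Woodin cardinals. In [Ham98], Hamkins extended the prohibition to forcing with a gap, that is, small forcing followed by sufficiently closed forcing. He used it to prescribe which posets destroy a supercompact cardinal and which preserve it, and he later removed the side hypotheses and generalized it further [Ham01], [Ham03]. These theorems are the reason that large cardinals are regarded as fixed features of the universe, beyond the reach of the forcing that changes the continuum.

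All of them are theorems of ZFC, and parts of the surrounding theory have since been recovered without choice. Gitman and Johnstone [GJ14] obtained the approximation and cover properties for gap forcing from fragments of dependent choice. Usuba [Usu19] found substitutes for these properties under a Löwenheim–Skolem hypothesis. Hayut and Karagila [HK20] showed how to lift embeddings to symmetric extensions. One might expect that at least the simplest case, in which the forcing is countable and the cardinal is merely measurable, needs no choice at all. It does need choice.

**Main Theorem.** *Every countable transitive model $M$ of ZFC is contained in a transitive model $N$ of ZF, with the same ordinals, such that*

1. *there are no measurable cardinals in $N$; but*
2. *if $c$ is a Cohen real over $N$, then every measurable cardinal of $M$ is measurable in $N[c]$.*

So there is a universe with no measurable cardinals that is one Cohen real away from having as many as you please, even a proper class. To my knowledge this is the first counterexample in ZF to the Lévy–Solovay theorem. Since Cohen forcing has a gap, it also refutes the choiceless version of the theorem that gap forcing creates no measurable cardinals.

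Here is the idea. I add generic partitions of $\kappa$, one for each finite set of demands on a hypothetical new real. The pieces of a partition are labelled by the ways of meeting those demands. The model $N$ knows each partition up to a nonstationary set, but has no coherent choice of representatives. A measure on $\kappa$ selects a piece from every partition, and the labels of the selected pieces assemble into a new real. So $N$, which has no new reals, has no measure. Conversely, a new real says which pieces to select, and this turns out to be all the information needed to lift an embedding.

The individual partitions are added with nonstationary support. The fusion and lifting arguments for such forcing are due to Friedman and Magidor [FM09], and the poset I use is essentially Kaplan's splitting forcing; see [AKP26]. The device of keeping equivalence classes of generics while forgetting their representatives goes back to Feferman [Fef65]. What is new is the arrangement of the partitions in an inverse system whose threads are missing from the model.

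In section one I introduce tasks, which describe the missing object. Section two treats the partitions, and section three builds the model. In section four I show that a measure solves the task and that a solution yields a measure. Section five collects the consequences, ending with the theorem of the title. The epilogue returns to ZFC and to a problem left open in [Ham98].

Throughout, $M$ is a countable transitive model of ZFC, and $\gamma_0$ is its least inaccessible cardinal. (If there is none, take $N=M$ in the Main Theorem.) The usual reflection arguments turn my theorems into relative consistency results. An *outer model* is a larger countable transitive model of ZF with the same ordinals, and $L(x)$ is the least inner model of ZF with $x$ as an element.

An uncountable cardinal $\kappa$ is *measurable* if it carries a nonprincipal $\kappa$-complete ultrafilter. Following [HK20], it is *critical* if it is the critical point of an elementary embedding $j$ from some $V_\eta$, $\eta>\kappa$, into a transitive set. In that case $\{X\subseteq\kappa\mid\kappa\in j(X)\}$ is a normal measure. It is *strong* if for every $\eta>\kappa$ there is such an embedding whose target includes $V_\eta$.

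## §1 Tasks

**Definition 1.1.** Let $\delta<\gamma_0$ be regular in $M$. A *$\delta$-task* is a triple $(a,b,D)\in M$ of rank less than $\gamma_0$ such that, in $M$:

1. $D$ is a nonempty set of partial functions from $a$ to $b$, each of size less than $\delta$;
2. $D$ is closed under subsets and under unions of chains of length less than $\delta$;
3. every member of $D$ extends to a member of $D$ defined at any given point of $a$.

Let $I=([a]^{<\delta})^M$, and for $i\in I$ let $D_i=\{s\in D\mid \operatorname{dom}s=i\}$. A *solution*, in any outer model, is a function $y:a\to b$ such that $y\restriction i\in D$ for all $i\in I$.

By 2 and 3, restriction maps $D_k$ onto $D_i$ whenever $i\subseteq k$. So a solution is a thread through an inverse system of nonempty sets and surjections. There need not be one in $M$.

**New Subset Lemma 1.2.** *There is a $\delta$-task which has no solution in $M$, but has one in every outer model containing an $M$-generic Cohen subset of $\delta$. When $\delta=\omega$, it is solved in exactly those outer models which have a real not in $M$.*

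**Proof.** Let $a$ be the disjoint union of $\delta$ and $({}^\delta2)^M$, and let $b=\delta$. Read a partial function $s$ as a list of demands on an unknown $z:\delta\to2$. For $\xi<\delta$ it demands $z(\xi)=s(\xi)$, and for $r\in({}^\delta 2)^M$ it demands that $z$ differ from $r$ at the place $s(r)$. Let $D$ consist of those $s$ of size less than $\delta$ whose demands can be met simultaneously.

Any conflict involves at most two demands, so 2 holds. For 3, give a new $\xi$ the bit already demanded there, if any, and give a new $r$ a place about which nothing has been demanded.

A solution restricts on $\delta$ to a function $z\notin M$. Conversely, given $z\notin M$, let $y$ agree with $z$ on $\delta$, and let $y(r)$ be the first place where $z$ and $r$ differ. If $\delta=\omega$, or if $z$ is Cohen generic, then each $y\restriction i$ is determined by an initial segment of $z$ lying in $M$. So $y$ is a solution. ∎

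A *$\Sigma^1_1$ assertion* about a structure $\mathfrak A$ says that $\mathfrak A$ can be expanded by new relations so as to satisfy a given first-order sentence.

**Universal Task Lemma 1.3.** *Let $\varphi$ be a $\Sigma^1_1$ assertion about an infinite structure $\mathfrak A\in M$ of rank less than $\gamma_0$, and suppose that $\varphi$ holds in some forcing extension of $M$. Then there is an $\omega$-task which is solved in exactly those outer models where $\varphi$ holds.*

**Proof.** Since $\mathfrak A$ is well-ordered in $M$, we can Skolemize. In every outer model, $\varphi$ is then equivalent to the existence of finitely many operations on $\mathfrak A$ satisfying a universal sentence. Combine the operations into one function $y:a\to b$, where $a,b\in M$, and call $y$ *good* if the sentence is satisfied. If $y$ is not good, a finite part of $y$ witnesses this.

Let $D$ be the set of finite parts of good functions in the extension of $M$ which collapses $a$ to be countable. By homogeneity $D\in M$. Every total function whose finite parts lie in $D$ is good.

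Conversely, suppose that $y$ is good in an outer model $W$ and that $s\subseteq y$ is finite. Let $H$ collapse $a$ generically over $W$. In $M[H]$, form the tree of attempts to extend $s$ along the generic enumeration of $a$ without a violation. This is a tree on a well-ordered set and it has a branch in $W[H]$. So it has one in $M[H]$, and $s\in D$. In particular $D$ is nonempty, and clearly it satisfies 2 and 3. ∎

## §2 Thin Forcing

Work in $M$, and fix a definable class $K$ of inaccessible cardinals. A set $d\subseteq K$ is *thin* if $d\cap\gamma$ is nonstationary in $\gamma$ for every inaccessible $\gamma$. For a nonempty set $R$ of size less than $\gamma_0$, let $\mathbb S(R)$ be the class of functions from thin sets into $R$, ordered by extension. For an interval $X$ of ordinals, $\mathbb S(R)\restriction X$ consists of the conditions whose domains lie in $X$.

For every $\alpha$, the forcing is the product of its part on $\alpha+1$ and its part above $\alpha$. If $\gamma$ is the next element of $K$ above $\alpha$, the first factor has size less than $\gamma$. The second is closed under increasing unions of length less than $\gamma$, by the completeness of the nonstationary ideals. So, just as for an Easton product, $\mathbb S(R)$ preserves ZFC, including Replacement for formulas which mention $M$ and the generic. It is also ${<}\gamma_0$-closed.

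**Fusion Lemma 2.1.** *Suppose that $\kappa$ is an inaccessible limit of elements of $K$, that $\lambda\geq\kappa$, and that $\mathbb S=\mathbb S(R)\restriction\lambda$. For each $\alpha<\kappa$, let $\mathcal Z_\alpha$ be a family of open dense subsets of $\mathbb S$, of size less than the next element of $K$ above $\alpha$. Then for densely many $p\in\mathbb S$ there is a club $C\subseteq\kappa$ such that, for all $\alpha\in C$ and $Z\in\mathcal Z_\alpha$,*
$$\{r\in\mathbb S\restriction(\alpha+1)\mid r\cup p\restriction(\alpha,\lambda)\in Z\}\ \text{ is dense in }\ \mathbb S\restriction(\alpha+1).\tag{$*$}$$

**Proof.** For a single $\alpha$, any condition can be extended to satisfy $(*)$ without changing it on $\alpha+1$. Indeed, run through the pairs $(r,Z)$, at each step extending the part above $\alpha$ so that it lies in $Z$ together with some extension of $r$. That part has enough closure. Once achieved, $(*)$ persists to stronger conditions.

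Start with any $p_0$ and any $\alpha_0\in\kappa\setminus\operatorname{dom}p_0$. Given $p_\xi$ and $\alpha_\xi$, let $p_{\xi+1}$ extend $p_\xi$, agree with it on $\alpha_\xi+1$, and satisfy $(*)$ at $\alpha_\xi$. Choose a club $C_\xi\subseteq\kappa$ disjoint from $\operatorname{dom}p_{\xi+1}$, and choose $\alpha_{\xi+1}>\alpha_\xi$ in $\bigcap_{\zeta\leq\xi}C_\zeta$. At limits $\xi\leq\kappa$, take unions and suprema. No $\alpha_\zeta$ with $\zeta<\kappa$ ever enters the domain.

To see that $p_\xi$ is a condition at a limit $\xi$, let $\gamma$ be inaccessible. If $\gamma<\alpha_\xi$, the domain below $\gamma$ stabilized before stage $\xi$. If $\gamma=\alpha_\xi$, the club $\{\alpha_\zeta\mid\zeta<\xi\}$ misses the domain. If $\gamma>\alpha_\xi$, the domain below $\gamma$ is a union of fewer than $\gamma$ nonstationary sets. Thus $p=p_\kappa$ and $C=\{\alpha_\xi\mid\xi<\kappa\}$ are as required. ∎

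## §3 Generics Without Representatives

Fix a $\delta$-task. For $i\in I$, let $\mathbb S_i^\lambda=\mathbb S(D_i)\restriction\lambda$, computed in $M$. I identify a generic filter with its union $g:K\cap\lambda\to D_i$. If a function $g$ takes values in $D_k$ and $i\subseteq k$, let $g^{(i)}$ be the function $\alpha\mapsto g(\alpha)\restriction i$.

For a generic $g$ and a condition $p$, let $g[p]$ be $g$ overwritten by $p$, and let
$$[g]=\{g[p]\mid p\in\mathbb S_i^\lambda\}.$$
The restriction of $g$ to a thin set of $M$ is a condition, by density. So every $g'\in[g]$ is generic over the same models as $g$, and $[g']=[g]$.

**Definition 3.1.** Let $B$ be an outer model of $M$ satisfying ZFC. A *system* of length $\lambda$ over $B$ is a sequence $E=\langle E_i\mid i\in I\rangle$ such that each $E_i$ has the form $[g]$ for a $B$-generic $g$ on $\mathbb S_i^\lambda$, and $g^{(i)}\in E_i$ whenever $i\subseteq k$ and $g\in E_k$.

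To analyze systems, let $\mathbb Q\in M$ consist of the pairs $(i,p)$ with $i\in I$ and $p\in\mathbb S_i^\lambda$, where $(k,q)\leq(i,p)$ if $i\subseteq k$ and $p\subseteq q^{(i)}$. A generic $J\subseteq\mathbb Q$ determines functions $g_i^J=\bigcup\{p\mid(i,p)\in J\}$ and the sequence $E^J=\langle[g_i^J]\mid i\in I\rangle$. Let $\dot g_i$ and $\dot E$ name these.

**Support Lemma 3.2.** *Suppose that $E$ is a system over $B$, that $g\in E_i$, and that $u\in B$. Then $L(u,E)\models\varphi(u,E,g)$ if and only if there is a condition $p\subseteq g$ such that $(i,p)$ forces over $B$ that $L(u,\dot E)\models\varphi(u,\dot E,\dot g_i)$.*

**Proof.** First I claim:

> (1) If $g\in E_i$ and $(k,q)\in\mathbb Q$, with $i\subseteq k$ and $q^{(i)}\subseteq g$, then some $g'\in E_k$ extends $q$ and has $g'^{(i)}=g$.

Take any $g''\in E_k$. Then $g''^{(i)}$ agrees with $g$ off a thin set $d\in M$, which we may take to include $\operatorname{dom}q$. Since $g\restriction d\in M$ and $D_k$ maps onto $D_i$, there is a condition $q'\supseteq q$ with domain $d$ and $q'^{(i)}=g\restriction d$. Let $g'=g''[q']$.

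Next I claim:

> (2) If $g\in E_i$, there is a $B$-generic $J\subseteq\mathbb Q$ with $g_i^J=g$ and $E^J=E$.

List the dense subsets of $\mathbb Q$ in $B$ as $Z_0,Z_1,\ldots$, and begin with $i_0=i$ and $g_0=g$. Given $g_n\in E_{i_n}$, the set
$$\{q^{(i_n)}\mid(k,q)\in Z_n,\ i_n\subseteq k\}$$
lies in $B$ and is dense in $\mathbb S^\lambda_{i_n}$. So there is such a $(k,q)$ with $q^{(i_n)}\subseteq g_n$. Let $i_{n+1}=k$, and by (1) choose $g_{n+1}\in E_k$ extending $q$ and projecting to $g_n$.

The conditions $(k,p)$ such that $k\subseteq i_n$ and $p\subseteq g_n^{(k)}$ for some $n$ form a filter $J$, which meets every $Z_n$. By genericity each $k\in I$ is contained in some $i_n$, and then $g_k^J=g_n^{(k)}\in E_k$. This proves (2).

The backward implication of the lemma follows from (2). For the forward implication, take $J$ as in (2), and take $(k,q)\in J$, with $i\subseteq k$, forcing the statement. Let $p=q^{(i)}\subseteq g$. Suppose that some $(k',q')\leq(i,p)$ forces the negation. The function $\bar g=g[q'^{(i)}]$ lies in $E_i$ and extends both $q^{(i)}$ and $q'^{(i)}$. By (1) and (2) there are two generic filters, one containing $(k,q)$ and the other containing $(k',q')$, both of which interpret $\dot g_i$ as $\bar g$ and $\dot E$ as $E$. This is a contradiction. ∎

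Every element of $L(u,E)$ is definable over some level of that hierarchy from finitely many members of the transitive closure of $\{u,E\}$. Moreover, finitely many members of $\bigcup_iE_i$ can all be obtained from a single one by projecting and overwriting. So there is one absolute operation $t$ such that every element of $L(u,E)$ has the form
$$t(v,E,g),\qquad v\in B,\quad g\in{\textstyle\bigcup_i}E_i.$$
Here $v$ records $u$, a level, a formula, its parameters from $B$, and the instructions for projecting and overwriting. Finitely many elements can be written with the same $g$. The Support Lemma now gives:

**Corollary 3.3.** *If $x=t(v,E,g)$ is a subset of a set in $B$, then $x\in B[g]$.* ∎

**Model Lemma 3.4.** *There are systems $E^\lambda$ over $M$, one of each length $\lambda$, such that $E^\lambda$ is obtained from any longer $E^{\lambda'}$ by restricting the functions to $\lambda$, and such that*
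$$N=\bigcup_\lambda L(V_\lambda^M,E^\lambda)$$
*is a model of $\mathrm{ZF}+\mathrm{DC}_{<\delta}$ with the same sets of rank less than $\gamma_0$ as $M$.*

**Proof.** In $M$, call $\sigma$ a *rule* if it assigns to each $s\in D$ and $x\in a$ a member of $D$ which extends $s$ and has domain $\operatorname{dom}s\cup\{x\}$. Let $R$ be the set of rules, and let $h:K\to R$ be $M$-generic for $\mathbb S(R)$. Force over $M[h]$ with $\operatorname{Coll}(\delta,a)$ to add an enumeration $\langle x_\xi\mid\xi<\delta\rangle$ of $a$. The resulting model $M^+$ satisfies ZFC and has no new sequences of length less than $\delta$ from $M$.

For $\alpha\in K$, follow the rule $h(\alpha)$ along the enumeration, starting from the empty function and taking unions at limits. This produces a solution $y_\alpha$. Let $g_i(\alpha)=y_\alpha\restriction i$.

For $\xi<\delta$ and $i=\{x_\zeta\mid\zeta<\xi\}$, we have $g_i=\Phi\circ h$, where $\Phi:R\to D_i$ sends each rule to the result of following it for $\xi$ steps. The map $\Phi$ belongs to $M$. It is onto, because for any $s\in D_i$ some rule produces the restrictions of $s$. Composition with a surjection is a projection between the thin forcings, so each $g_i\restriction\lambda$ is $M$-generic. Every $i\in I$ is contained in a set of this form, so the same holds for all $i\in I$. Let $E_i^\lambda=[g_i\restriction\lambda]$. These are systems, and they cohere as stated.

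The class $N$ is an increasing union of inner models of $M^+$, definable there from $M$, $h$ and the enumeration. So it is transitive, closed under the Gödel operations and almost universal, and it therefore satisfies ZF [Jec03, Theorem 13.9]. By Corollary 3.3 and the closure of the thin forcing, an induction on rank shows that $N$ has no new sets of rank less than $\gamma_0$.

Finally, take in $M^+$ a sequence of fewer than $\delta$ elements of $N$. Each is given by $t$ from some $E^\lambda$, some $g_i\restriction\lambda$, and a parameter in $M$. The sequence of these $\lambda$, $i$ and parameters lies in $M$. Let $k\in I$ contain all the $i$, and let $\lambda'$ bound all the $\lambda$. Then the given sequence is constructible from $E^{\lambda'}$, the function $g_k\restriction\lambda'$ and an element of $M$, so it lies in $N$. Since $M^+$ satisfies choice, this closure gives $\mathrm{DC}_{<\delta}$ in $N$. ∎

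I call $N$ *the model for the task and $K$*. Suppose that $G$ is $N$-generic for a poset in $M$. Each $g\in E_i^\lambda$ is generic over $M$, and $G$ is generic over $M[g]\subseteq N$. So by the product lemma, $g$ is generic over $M[G]$. Thus each $E^\lambda$ is a system over $M[G]$, and $N[G]$ is the union of the models $L(u,E^\lambda)$ for $u\in M[G]$.

## §4 Off and On

Let $N$ be the model for a task and a class $K$.

**Off Lemma 4.1.** *Suppose that $\kappa$ is measurable in an outer model $W$ of $N$. Then $\kappa$ is inaccessible in $M$. If $K$ contains all the $M$-inaccessible members of some club $C\subseteq\kappa$ in $M$, then $W$ contains a solution of the task.*

**Proof.** Let $U\in W$ be a measure on $\kappa$. Then $\kappa$ is regular. If $M$ had an injection from $\kappa$ into ${}^\mu2$ for some $\mu<\kappa$, then by deciding the $\mu$ coordinates we would find a set in $U$ with at most one element. So $\kappa$ is inaccessible in $M$.

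Among the functions $f:\kappa\to\kappa$ in $M$ which are not constant on a set in $U$, there is a least one modulo $U$. Otherwise a well-ordering from $M$ would let us choose an infinite descending sequence, contrary to countable completeness. Replace $U$ by its image under this function. Now every regressive function in $M$ is constant on a set in $U$. It follows as usual that $U$ contains every club of $M$.

Also, $U$ concentrates on cardinals which are regular in $M$. If not, it concentrates on ordinals of some fixed $M$-cofinality $\mu<\kappa$. Choose cofinal $\mu$-sequences for them in $M$. For each $\xi<\mu$, the $\xi$th term is constant on a set in $U$, and the intersection of these $\mu$ sets has at most one element, a contradiction.

Thus $K\cap\kappa\in U$, and no thin set of $M$ is in $U$. Since $|D_i|<\kappa$, each $g\in E_i^\kappa$ is constant on a set in $U$. Its value $y_i\in D_i$ does not depend on $g$, because any two members of $E_i^\kappa$ agree off a thin set. So $\langle y_i\mid i\in I\rangle$ is definable in $W$ from $U$ and $E^\kappa$. Since $E^\kappa$ is a system, $y_k\restriction i=y_i$ whenever $i\subseteq k$. Hence $\bigcup_iy_i$ is a solution. ∎

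For the converse, let $j:M\to M^*$ be an elementary embedding, definable in $M$, with critical point $\kappa$. Call $j$ *suitable* if there are an ordinal $\theta$ and a function $f_0:\kappa\to\kappa$ in $M$ such that

- every element of $M^*$ has the form $j(f)(w)$, where $f\in M$ is a function on $V_\kappa^M$ and $w\in V_\theta^{M^*}$;
- $j(f_0)(\kappa)\geq\theta$, and every element of $K\cap\kappa$ is closed under $f_0$;
- $\kappa\in j(K)$.

Note that $j$ fixes the task. If $G$ is generic for a poset in $V_\kappa^M$, then $j$ lifts in the usual way to $j:M[G]\to M^*[G]$.

**On Lemma 4.2.** *Suppose that $j$ is suitable, that $G$ is $N$-generic for a poset in $V_\kappa^M$, and that $N[G]$ contains a solution $y$. Let $\lambda\geq\kappa$ and $E=E^\lambda$. Then there is $E^*\in N[G]$, from which $E^\kappa$ is obtained by restricting the functions to $\kappa$, such that for each $u\in M[G]$ there is an elementary embedding*
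$$j:L(u,E)\to L(j(u),E^*).$$
*This embedding agrees with the original $j$ on the ordinals, and its restriction to any set belongs to $N[G]$.*

**Proof.** Write $\mathbb S_i$ for $\mathbb S_i^\lambda$. For $g\in E_i$, let
$$g^*=\bigcup\{j(p)\mid p\in\mathbb S_i,\ p\subseteq g\}\ \cup\ \{(\kappa,\,y\restriction i)\}.$$
The domain of each $p$ misses a club in $\kappa$, so $\kappa\notin\operatorname{dom}j(p)$. Thus $g^*$ is a function.

I claim that $g^*$ is $M^*$-generic for $j(\mathbb S_i)$. Let $Z=j(f)(w)$ be open dense. We may assume that every value of $f$ is open dense in $\mathbb S_i$. Let $\mathcal Z_\alpha=\{f(w')\mid w'\in V^M_{f_0(\alpha)}\}$. Since $\kappa\in j(K)$, the set $K\cap\kappa$ is unbounded in $\kappa$. Its elements are inaccessible and closed under $f_0$, so the Fusion Lemma applies. By genericity it yields a condition $p\subseteq g$ and a club $C$ satisfying $(*)$.

Now $\kappa\in j(C)$ and $Z\in j(\mathcal Z)_\kappa$. So the set of $r$ with
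$$r\cup j(p)\restriction(\kappa,j(\lambda))\in Z$$
is dense in $j(\mathbb S_i)\restriction(\kappa+1)$. That poset is just $\mathbb S_i^\kappa$ together with the choice of a value in $D_i$ at $\kappa$. Since $g\restriction\kappa$ is $M$-generic, there is such an $r$ contained in $g\restriction\kappa\cup\{(\kappa,y\restriction i)\}\subseteq g^*$. This proves the claim.

The single value $y\restriction i$ lies in $M$, so $g^*\in M[g]$. Hence $G$ is generic over $M^*[g^*]$, and by the product lemma $g^*$ is generic over $M^*[G]$.

From the definition, and because the values $y\restriction i$ cohere,
$$(g[p])^*=g^*[j(p)]\qquad\text{and}\qquad(g^{(i)})^*=(g^*)^{(i)}.\tag{3}$$
Therefore $E_i^*=\{g^*[q]\mid q\in j(\mathbb S_i)\}$ does not depend on the choice of $g\in E_i$. So $E^*=\langle E_i^*\mid i\in I\rangle$ is a system of length $j(\lambda)$ over $M^*[G]$, in the sense of Definition 3.1 applied to $M^*$. Restricting its functions to $\kappa$ gives $E^\kappa$. Both the map $g\mapsto g^*$ and the system $E^*$ belong to $N[G]$, since they are defined, with no choices, from $E$, $y$ and sets in $M$.

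Let $v\in M[G]$ and $g\in E_i$. If $L(v,E)\models\varphi(v,E,g)$, the Support Lemma gives $p\subseteq g$ such that $(i,p)$ forces this over $M[G]$. Then $(i,j(p))$ forces the corresponding statement over $M^*[G]$, and $j(p)\subseteq g^*$. Apply the Support Lemma to $M^*$ and $E^*$, and argue in the same way for $\neg\varphi$, to conclude that
$$L(v,E)\models\varphi(v,E,g)\iff L(j(v),E^*)\models\varphi(j(v),E^*,g^*).\tag{4}$$

Define $j(t(v,E,g))=t(j(v),E^*,g^*)$. By (3), rewriting finitely many terms so that they use a common $g$ does not change their images. So (4) shows that the map is well defined, that it is elementary from $L(u,E)$ to $L(j(u),E^*)$, and that it agrees with $j$ on the ordinals.

The elements of a given set are represented using only a set of parameters $v\in M[G]$, and the restriction of $j$ to those parameters lies in $M[G]$. Hence the new embedding, restricted to the given set, lies in $N[G]$. ∎

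## §5 Creation As You Like It

**Switch Theorem 5.1.** *For every $\delta$-task there is an outer model $N$ of $M$, satisfying $\mathrm{ZF}+\mathrm{DC}_{<\delta}$ and having the same sets of rank less than $\gamma_0$, such that:*

1. *Every outer model of $N$ with a measurable cardinal contains a solution.*
2. *If $\kappa$ is measurable in $M$, if $G$ is $N$-generic for a poset in $V_\kappa^M$, and if $N[G]$ contains a solution, then $\kappa$ is critical, and so measurable, in $N[G]$.*

**Proof.** Let $N$ be the model for the task and the class $K$ of all inaccessible cardinals of $M$. Then 1 is the Off Lemma. For 2, the ultrapower by a normal measure on $\kappa$ is suitable, with $\theta=\kappa+1$ and $f_0(\alpha)=\alpha+1$. Given $\eta>\kappa$, choose $u\in M[G]$ and $\lambda\geq\kappa$ with $V_\eta^{N[G]}\in L(u,E^\lambda)$. Restrict the embedding of the On Lemma to $V_\eta^{N[G]}$. ∎

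**Proof of the Main Theorem.** Apply the Switch Theorem to the task of Lemma 1.2 with $\delta=\omega$. Since $N$ has no new reals, it contains no solution, and hence no measurable cardinal. But $N[c]$ contains a solution. ∎

The proof gives more. If $M$ has a measurable cardinal, then a poset of $N$ of rank less than $\gamma_0$ creates a measurable cardinal exactly when it adds a real.

The same task, for uncountable $\delta$, shows that dependent choice is no cure.

**Dependent Creation Theorem 5.2.** *For every regular $\delta<\gamma_0$ there is an outer model $N\models\mathrm{ZF}+\mathrm{DC}_{<\delta}$ of $M$ with no measurable cardinals, over which adding a Cohen subset of $\delta$ makes every measurable cardinal of $M$ measurable. In particular, the Lévy–Solovay theorem is not provable in $\mathrm{ZF}+\mathrm{DC}$, if measurable cardinals are consistent.*

**Proof.** Combine Lemma 1.2 with the Switch Theorem. ∎

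When $2^{<\delta}=\delta$, this forcing has size $\delta$, and the result is then sharp. The following is the classical argument, with its use of choice made explicit.

**Proposition 5.3** (ZF). *Suppose that every $\delta$-indexed family of nonempty sets has a choice function. Then no poset of size at most $\delta$ creates a measurable cardinal $\kappa>\delta$. In particular, under countable choice a Cohen real creates no measurable cardinals.*

**Proof.** Let $p_0$ force that $\dot U$ is a measure on $\kappa$. Suppose that for each $p\leq p_0$ there is $X_p\subseteq\kappa$ such that $p$ does not decide whether $\check X_p\in\dot U$, and choose such sets. Call two ordinals equivalent if they belong to the same sets $X_p$. By completeness, $p_0$ forces that some equivalence class is in $\dot U$. So some $p\leq p_0$ forces a particular class into $\dot U$. But then $p$ decides whether $\check X_p\in\dot U$, a contradiction. Thus some $p\leq p_0$ decides $\dot U$ on all ground model sets, and its decisions form a measure. ∎

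The cardinals created need not be merely measurable. The next theorem shows that the result of Hamkins and Woodin on strong cardinals also needs choice.

**Strong Creation Theorem 5.4.** *If $\kappa$ is strong in $M$, there is an outer model $N\models\mathrm{ZF}$ in which $\kappa$ is not measurable, but such that $\kappa$ is strong in $N[c]$ for every Cohen real $c$ over $N$.*

**Proof.** By [GS89], there is in $M$ a Laver function $\ell$ for the strong cardinal $\kappa$. That is, for every set $x$ and ordinal $\theta$ there is $j:M\to M^*$ with critical point $\kappa$, with $V_\theta^M\subseteq M^*$, and with $j(\ell)(\kappa)=x$. Let $f_0(\alpha)=\ell(\alpha)$ when this is an ordinal, and $f_0(\alpha)=0$ otherwise. Let $K$ be the set of inaccessible closure points of $f_0$ below $\kappa$, and let $N$ be the model for $K$ and the task of adding a real. By the Off Lemma, $\kappa$ is not measurable in $N$.

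Given $\eta>\kappa$, choose $\beta$ such that $V_\eta^{N[c]}\in L(u,E^\kappa)$, where $u=(V_\beta^M,c)$. This is possible because $K\subseteq\kappa$, so that $E^\lambda=E^\kappa$ for $\lambda\geq\kappa$. Let $\theta>\beta,\kappa$ be a limit ordinal, and take $j$ as above with $x=\theta$. Replace $M^*$ by the collapse of the hull of the sets $j(f)(w)$ with $w\in V_\theta^M$. The collapse fixes $V_\theta^M\cup\{\theta\}$ pointwise, so the resulting embedding is suitable and its target still includes $V_\theta^M$.

The On Lemma gives $j:L(u,E^\kappa)\to L(j(u),E^*)$. We can recover $u$ from $j(u)$, since $V_\beta^{M^*}=V_\beta^M$, and we can recover $E^\kappa$ from $E^*$. So the target contains the domain. Therefore $V_\eta^{N[c]}\subseteq j(V_\eta^{N[c]})$, and the restriction of $j$ to $V_\eta^{N[c]}$ is the required embedding in $N[c]$. ∎

Now for the title theorem. In [Ham98] one prescribes which posets destroy a large cardinal. Without choice, one may prescribe which small posets create it.

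**Creation As You Like It Theorem 5.5.** *Suppose that $M$ has a measurable cardinal. Let $\varphi$ be any $\Sigma^1_1$ assertion about an infinite structure in $V_{\gamma_0}^M$ which holds in some forcing extension of $M$. Then there is an outer model $N\models\mathrm{ZF}$, with the same sets of rank less than $\gamma_0$, such that whenever $G$ is $N$-generic for a poset of rank less than $\gamma_0$:*

1. *If $\varphi$ holds in $N[G]$, then every measurable cardinal of $M$ is measurable in $N[G]$.*
2. *If $\varphi$ fails in $N[G]$, then $N[G]$ has no measurable cardinals.*

**Proof.** All such posets belong to $M$. Apply the Switch Theorem to the task of Lemma 1.3. ∎

Thus the existence of a measurable cardinal can be tied to the collapse of $\omega_1$, to the addition of a dominating real, or to the addition of a branch through a given Suslin tree. It can even be tied to the question which, by Lévy and Solovay, it cannot settle.

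**Corollary 5.6.** *Suppose that $M$ has a measurable cardinal and that CH fails in $M$. Then there is an outer model $N\models\mathrm{ZF}$ with the same reals and no measurable cardinals, such that a forcing of rank less than $\gamma_0$ which adds no reals creates a measurable cardinal exactly when it forces $2^{\aleph_0}=\aleph_1$.*

**Proof.** Let $\varphi$ assert that there is an injection from $\mathbb R^M$ into $\omega_1^M$. Forcing which adds no reals preserves $\omega_1$. ∎

My method does not reach supercompactness. The On Lemma uses that every dense set in $M^*$ is represented by a function on $V_\kappa$, and this fails for embeddings witnessing higher degrees of supercompactness.

**Question 5.7.** In ZF, can a Cohen real take a cardinal $\kappa$ which is not measurable and give it a normal fine measure on $P_\kappa\lambda$ for every $\lambda$?

## §6 Epilogue: Definability Without Collapse

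I now return to ZFC. The coding arguments of [Ham98] use the singular cardinals hypothesis to avoid collapsing cardinals, and Hamkins asks there whether ZFC alone proves that any set can be made definable without collapsing cardinals or cofinalities. Friedman, Holy and Lücke [FHL15] later forced $V=\mathrm{HOD}$ while preserving cofinalities, but they too assume instances of that hypothesis. For a single set, no hypothesis is needed.

**Definability Theorem 6.1** (ZFC). *Every set is definable without parameters in some c.c.c. forcing extension.*

I will code the set into the cofinal structure of $(\omega^\omega,\leq^*)$, using two known results.

- *Hechler's theorem* [Hec74]. If every countable subset of a partial order $Q$ has a strict upper bound, then in some c.c.c. extension $(\omega^\omega,\leq^*)$ has a cofinal subset isomorphic to $Q$.
- *Shelah's bound* [She94]. If $\mathfrak a$ is an infinite interval of regular cardinals with $|\mathfrak a|<\min\mathfrak a$, then $\operatorname{pcf}\mathfrak a$ is an interval of regular cardinals of size at most $|\mathfrak a|^{+3}$, and the pointwise cofinality of $\prod\mathfrak a$ is $\max\operatorname{pcf}\mathfrak a$.

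**Proof.** By coding the membership relation on a transitive closure, it suffices to treat a set of ordinals $A\subseteq\lambda$. Fix a regular $\rho>\aleph_{5\cdot\lambda}$. For every ordinal $\alpha$, let $\rho_\alpha=\rho^{+(\omega_{5\cdot\alpha+5}+1)}$.

For $\alpha\leq\lambda$, the cardinal $\rho$ and the $\rho_\beta$ with $\beta<\alpha$ lie in an interval of at most $\aleph_{5\cdot\alpha}$ regular cardinals beginning at $\rho$. By Shelah's bound, $\rho\times\prod_{\beta<\alpha}\rho_\beta$ therefore has a cofinal subset of size less than $\rho_\alpha$.

Apply Hechler's theorem to
$$Q=\rho\times\prod_{\alpha\in A}\rho_\alpha,$$
ordered pointwise, and identify $Q$ with its cofinal copy. In the extension, call an uncountable regular $\nu$ *visible* if there is a $\nu$-sequence in $\omega^\omega$ no $\nu$ terms of which have a common $\leq^*$-bound.

Each factor $\nu$ of $Q$ is visible. Indeed, take the elements of $Q$ which have value $\xi<\nu$ at that factor and $0$ elsewhere. No member of $Q$ lies above $\nu$ of them.

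Now let $\nu$ be either an uncountable regular cardinal below $\rho$, or one of the $\rho_\alpha$ with $\alpha\notin A$. Given a $\nu$-sequence of reals, bound its terms by elements $q_\xi\in Q$. The product of the factors below $\nu$ has a cofinal subset of size less than $\nu$. So $\nu$ of the $q_\xi$ have a common bound on those factors. By the countable chain condition, all the $q_\xi$ lie in a ground model subset of $Q$ of size $\nu$, and this set has a bound in the ground model on the factors above $\nu$. Together these give a member of $Q$ above $\nu$ of the terms. So $\nu$ is not visible.

Thus $\rho$ is the least visible cardinal. Cardinals are preserved, so the sequence of the $\rho_\alpha$ is definable from $\rho$, and $A=\{\alpha\mid\rho_\alpha\text{ is visible}\}$. ∎
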